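# Exactly How Nasty Can a Delaunay Triangulation Be?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the worst-case complexity of the Delaunay triangulation of $n$ points with spread $\Delta$ in three and four dimensions. In $\mathbb R^3$ it is $\Theta(\min\{\Delta^3,n\Delta,n^2\})$, as Erickson conjectured in 2001; the new ingredient is the upper bound $O(n\Delta)$. In $\mathbb R^4$ it is $\Theta(\min\{\Delta^5,n\Delta^2,n^2\})$. For every $d\ge3$, we also construct sets in $\mathbb R^d$ whose Delaunay triangulations have complexity $\Omega(\Delta^{\lfloor d^2/4\rfloor+1})$. The conjectured bound $O(\Delta^d)$ therefore fails in every dimension above three.

## 1 Introduction

The Delaunay triangulation of $n$ points in $\mathbb R^3$ may have quadratically many simplices, yet the triangulations that arise in meshing and surface reconstruction are usually much smaller. One parameter that helps to account for this is the *spread* $\Delta$ of the point set, its diameter divided by its smallest interpoint distance.

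Erickson [5] used points on helices to show that the worst-case complexity is $\Omega(\min\{\Delta^3,n\Delta,n^2\})$. He proved an upper bound of $O(\Delta^4)$ and conjectured that his lower bound is the truth. In a second paper [6] he improved the upper bound to $O(\Delta^3)$, which settles the case $\Delta=O(\sqrt n)$. To our knowledge, the range $\sqrt n\ll\Delta\ll n$ has remained open. At $\Delta=n^{2/3}$, for example, the lower bound is $\Omega(n^{5/3})$ and the upper bound is the trivial $O(n^2)$. Both papers also conjecture a bound of $O(\Delta^d)$ in $\mathbb R^d$. This would mean that *dense* sets, those with spread $O(n^{1/d})$, have Delaunay triangulations of linear size, as random points in a ball do in expectation [4].

In Section 2, we prove that for every $d\ge3$ the Delaunay triangulation has $O(\min\{\Delta^{2d-3},n\Delta^{d-2}\})$ edges. For $d=3$ this proves Erickson's conjecture over the whole range of $n$ and $\Delta$. For $d=4$ we give a matching construction, so the problem is settled there as well. In particular, a dense set in $\mathbb R^4$ can have Delaunay complexity $\Theta(n^{5/4})$.

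In Section 3, we show that the worst-case complexity in $\mathbb R^d$, as a function of the spread alone, lies between $\Omega(\Delta^{\lfloor d^2/4\rfloor+1})$ and $O(\Delta^{d^2/2})$. We do not determine the exact exponent for $d\ge5$. We also show that for even $d\ge4$, spread $O(\sqrt n)$ is enough to reach the maximum complexity $\Theta(n^{d/2})$. It was conjectured in [5] that spread $\Omega(n)$ is necessary.

Throughout, the dimension is fixed and hidden constants may depend on it. A *witness* for a subset $\sigma$ of a finite set $S$ is a closed ball that has $\sigma$ on its boundary and contains no other point of $S$. A *Delaunay edge* is a pair that has a witness. Such a pair remains a Delaunay edge when other points are deleted. Whenever we speak of the Delaunay triangulation, we assume general position, so that its simplices are exactly the subsets with witnesses. Degenerate sets can be perturbed with an arbitrarily small change in spread. The *complexity* of a triangulation is its total number of simplices.

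## 2 Spread in Three and Four Dimensions

### 2.1 Lower Bounds

Our examples are tiny perturbations of grids. The grid determines the spread, and the perturbation determines the triangulation. In expressions such as $O(\varepsilon^2)$, the hidden constant may depend on everything except $\varepsilon$.

Call a function $s(x)=a|x|^2+\langle b,x\rangle+c$ *spherical*. Its *leading coefficient* $a$ may be any real number. Let $X\subset\mathbb R^m$ be a finite set with *heights* $h\colon X\to\mathbb R$. We call an affinely independent subset $\sigma\subseteq X$ *exposed* if there is a spherical function $s$, its *certificate*, such that $h+s$ is zero on $\sigma$ and positive on $X\setminus\sigma$.

We will twice use the following fact from linear algebra. Suppose some points converge to affinely independent limits as $\varepsilon\to0$, and a function has values $O(\varepsilon^j)$ at these points. Then we can *correct* the function, making it vanish at these points, by subtracting an affine function with coefficients $O(\varepsilon^j)$.

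**Lemma 2.1.** *Let $X\subset\mathbb R^m$ be a finite set with heights, and let $Y\subset\mathbb R^{m+1}$ be a finite set of points with positive last coordinate. There is an arbitrarily small perturbation of $(X\times\{0\})\cup Y$, in general position, in which every exposed subset of $X$ spans a Delaunay simplex.*

**Proof.** Subtracting $K|x|^2$ from the heights does not change the exposed sets. By taking $K$ large, we may assume that every exposed set has a certificate with positive leading coefficient. Move each $x\in X$ to $(x,\varepsilon h(x))$. Then move all points by at most $\varepsilon^3$ to reach general position.

Let $\sigma$ be an exposed set with at least two points, and let $s$ be a certificate with leading coefficient $a>0$. The function
$$F(x,y)=y/\varepsilon+s(x)+ay^2$$
is spherical on $\mathbb R^{m+1}$. At the point obtained from $x\in X$, its value is $h(x)+s(x)+O(\varepsilon^2)$. At the points obtained from $Y$, it tends to $+\infty$ as $\varepsilon\to0$. Correct $F$ so that it vanishes at the points obtained from $\sigma$. For small $\varepsilon$ it remains positive at all other points, so the ball $\{F\le0\}$ is a witness for $\sigma$. There are finitely many exposed sets, so one $\varepsilon$ works for all of them. $\square$

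The next construction stacks up layers, in each of which at least half of all pairs are exposed. For $m=2$ the layers come from the moment curve. For $m=3$ they come from the classical fact that generic points on the Veronese surface are pairwise adjacent on their convex hull.

**Lemma 2.2.** *Let $m\in\{2,3\}$, and let $k,L,N$ be integers with $1\le L\le k$ and $2\le N\le k^{m-1}$. There is a set of $LN$ points in $[0,2]^m$, with pairwise distances at least $1/(2k)$, and a choice of heights for which $\Omega(LN^2)$ pairs are exposed.*

**Proof.** Let $G$ consist of $N$ points of the grid $\{1/k,2/k,\dots,1\}^{m-1}$. If $m=3$, perturb $G$ slightly so that no three points are collinear and no two span a line of slope $\pm1$.

We first find functions $f$ and $g$ such that at least half of the pairs $\{p,q\}\subseteq G$ are *good*, in the following sense: for some real $\beta$ and some spherical $s$, the function $g+\beta f+s$ is zero at $p$ and $q$ and positive on the rest of $G$.

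If $m=2$, take $f(x)=x^3$ and $g(x)=x^4$. The polynomial $(x-p)^2(x-q)^2$ shows that every pair is good.

If $m=3$, take $f(x)=x_1x_2$ and $g(x)=x_1^2-x_2^2$. Write the line through $p$ and $q$ as the zero set of $\lambda(x)=\alpha_1x_1+\alpha_2x_2+\gamma$. After swapping the two coordinates of $G$ if necessary, at least half of the pairs have $|\alpha_1|>|\alpha_2|$. For such a pair, scale $\lambda$ so that $\alpha_1^2-\alpha_2^2=2$. Then
$$\lambda(x)^2=g(x)+2\alpha_1\alpha_2f(x)+\tfrac12(\alpha_1^2+\alpha_2^2)|x|^2+(\text{an affine function}),$$
so the pair is good.

Now let $X$ be the union of the *layers*
$$X_j=\{(x,\;j/k+\varepsilon f(x)) : x\in G\},\qquad j=1,\dots,L,$$
and give each point $(x,y)\in X$ the height
$$h(x,y)=y^2+\varepsilon^2\bigl(g(x)-f(x)^2\bigr).$$
For small $\varepsilon$, the set $X$ lies in $[0,2]^m$ and has the required distances.

Fix a layer $X_j$ and a good pair, with its associated $\beta$ and $s$. Let $a$ be the leading coefficient of $s$, write $t=y-j/k$, and define
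$$F(x,y)=t^2+\varepsilon^2\bigl(g(x)-f(x)^2\bigr)+\beta\varepsilon t+\varepsilon^2\bigl(s(x)+at^2\bigr).$$
Since $t^2-y^2$ is affine, $F-h$ is spherical on $\mathbb R^m$. On $X_j$ we have $t=\varepsilon f(x)$, and so
$$F=\varepsilon^2(g+\beta f+s)+O(\varepsilon^4).$$
On every other layer, $F\ge1/k^2-O(\varepsilon)$. A correction of size $O(\varepsilon^4)$ makes $F$ vanish on the copy of our pair in $X_j$, and for small $\varepsilon$ leaves it positive on the rest of $X$. Thus every good pair is exposed in every layer. $\square$

**Theorem 2.3.** *Let $d\in\{3,4\}$. For all integers $n>d$ and $k\ge n^{1/d}$, there is a set of $n$ points in $\mathbb R^d$ with spread $O(k)$ whose Delaunay triangulation has $\Omega(\min\{k^{2d-3},nk^{d-2},n^2\})$ edges.*

**Proof.** Apply Lemma 2.2 with $m=d-1$, $N=\min\{n,k^{d-2}\}$, and $L=\min\{k,\lfloor n/N\rfloor\}$. Then $LN^2\ge\frac12\min\{k^{2d-3},nk^{d-2},n^2\}$. Now apply Lemma 2.1, where $Y$ consists of $n-LN$ points from a grid of spacing $1/k$ in $[1,2]^d$. The resulting set has diameter $O(1)$ and smallest distance $\Omega(1/k)$. $\square$

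For $d=3$, this recovers the lower bound of [5].

### 2.2 Upper Bounds

In this subsection, $d\ge3$ is arbitrary. Call a finite set $S\subset\mathbb R^d$ *separated* if all its pairwise distances are at least $1$. Let $\operatorname{Vor}(q)$ denote the closed Voronoi cell of $q\in S$. This cell is convex, and it contains both $q$ and the center of every witness for an edge at $q$.

Our plan is to find a point of low degree by choosing the point whose witness centers are most tightly clustered. Each of its neighbors then has a large two-dimensional piece of its Voronoi cell near that cluster, and only a few cells can have such pieces. Choosing the smallest object is a familiar device for realistic input models [3]. The packing lemma below is a discrete version of the way Minty's parametrization [7] is used to bound the singular sets of monotone maps; see Alberti and Ambrosio [1].

**Lemma 2.4.** *Let $S$ be separated, and let $A\subseteq S$ have diameter at most $r$, where $r\ge1$. Suppose that for each $q\in A$, the cell $\operatorname{Vor}(q)$ contains a $j$-dimensional convex set $T_q$ of $j$-volume $\Omega(\rho^j)$, and that all these sets lie in one ball of radius $\rho$. Then $|A|=O(r^{d-j})$.*

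**Proof.** Let $z$ be the center of the ball, and define
$$T_q^*=q+\frac r\rho\,(T_q-z).$$
Each $T_q^*$ has $j$-volume $\Omega(r^j)$, and all these sets lie in one ball of radius $2r$.

Suppose $x\in T_q$ and $x'\in T_{q'}$, where $q\ne q'$. Adding the inequalities $|x-q|^2\le|x-q'|^2$ and $|x'-q'|^2\le|x'-q|^2$ gives $\langle x-x',q-q'\rangle\ge0$. Hence
$$\Bigl|(q-q')+\frac r\rho(x-x')\Bigr|\ge|q-q'|\ge1.$$
In other words, $T_q^*$ and $T_{q'}^*$ are at distance at least $1$.

Thicken each $T_q^*$ by adding an open $(d-j)$-dimensional ball of radius $1/2$ orthogonal to it. The thickened sets are pairwise disjoint, each has volume $\Omega(r^j)$, and all lie in a ball of radius $3r$. So there are $O(r^{d-j})$ of them. $\square$

The next lemma supplies the two-dimensional pieces.

**Lemma 2.5.** *Let $pq$ and $p'q$ be Delaunay edges of length at least $R$, with witnesses centered at $c$ and $c'$, where $0<|cc'|\le R/4$. Then $q$ is at distance at least $R/4$ from the line through $c$ and $c'$.*

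**Proof.** The function $x\mapsto|xp|^2-|xq|^2$ is affine, zero at $c$, and nonnegative at $c'$. It is therefore nonpositive on the ray that starts at $c$ and points away from $c'$. Every point $x$ of this ray has $|xq|\ge|xp|$, and so $|xq|\ge|pq|/2\ge R/2$. The same argument with $p'$ applies to the ray that starts at $c'$ and points away from $c$. Finally, any point $x$ between $c$ and $c'$ has $|xq|\ge|cq|-|cc'|\ge R/4$. $\square$

We say that a set $E$ of edges has *width at most $r$* if, for each point, its neighbors in $E$ form a set of diameter at most $r$.

**Lemma 2.6.** *Let $S$ be separated, let $R,r\ge1$, and let $E$ be a nonempty set of Delaunay edges of length at least $R$, with width at most $r$. Suppose these edges have witnesses of radius $O(R)$ whose centers are all within distance $R/4$ of each other. Then*

*(a) $E$ has $O(R^{d-1})$ endpoints, and*

*(b) some endpoint is incident to only $O(r^{d-2})$ edges of $E$.*

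**Proof.** Fix one such witness for each edge.

(a) For each endpoint $q$, let $T_q$ be the segment from $q$ to the witness center of one of its edges. This segment lies in $\operatorname{Vor}(q)$ and has length at least $R/2$. All these segments lie in one ball of radius $O(R)$. Apply Lemma 2.4 with $j=1$.

(b) For each endpoint $x$, let $W(x)$ be the set of witness centers of the edges of $E$ at $x$. Different edges have different centers, because the endpoints of an edge are exactly the points of $S$ nearest to its center. We may assume that every endpoint has at least two edges, so every $W(x)$ has positive diameter. Choose the endpoint $p$ for which this diameter is smallest, and call that diameter $\rho$. Note that $\rho\le R/4$.

Let $q$ be any neighbor of $p$ in $E$, and let $c\in W(p)\cap W(q)$ be the witness center of $pq$. Since $W(q)$ has diameter at least $\rho$, it contains a point $c'$ with $|cc'|\ge\rho/2$. We also have $|cq|\ge R/2\ge\rho/2$. The triangle $qcc'$ lies in $\operatorname{Vor}(q)$, and by Lemma 2.5 its angle $\theta$ at $c$ satisfies
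$$\sin\theta\ge\frac{R/4}{|cq|}=\Omega(1).$$
Let $T_q$ be the isosceles triangle with apex $c$ and legs of length $\rho/2$ along $cq$ and $cc'$. Then $T_q\subseteq\operatorname{Vor}(q)$, and its area is $(\rho^2/8)\sin\theta=\Omega(\rho^2)$.

Every apex lies in $W(p)$, so all the triangles $T_q$ lie in one ball of radius $2\rho$. The neighbors of $p$ form a set of diameter at most $r$. By Lemma 2.4 with $j=2$, there are $O(r^{d-2})$ of them. $\square$

We now remove the assumptions on the witnesses. The idea of shrinking large witnesses with a constant number of Möbius transformations is due to Erickson [6]. For our purposes, $2d$ inversions suffice.

**Lemma 2.7.** *Let $R,r\ge1$, and let $S$ be a separated set of diameter $O(R)$. If $E$ is a set of Delaunay edges of length at least $R$, with width at most $r$, then*
$$|E|=O\bigl(r^{d-2}\min\{|S|,R^{d-1}\}\bigr).$$

**Proof.** Let $D$ be the diameter of $S$, assume that $S$ contains the origin, and put $\ell=3\sqrt d\,D$. Call the $2d$ points $\pm\ell e_1,\dots,\pm\ell e_d$ *poles*.

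Consider an edge of $E$ with endpoint $p$ and witness $B$. Let $u$ be the outward unit normal of $B$ at $p$, so that $B$ lies in the halfspace $\langle x-p,u\rangle\le0$. Some pole $o$ satisfies $\langle o,u\rangle\ge\ell/\sqrt d=3D$, and hence $\langle o-p,u\rangle\ge2D$. Thus $o$ is at distance at least $2D$ from $B$. Assign the edge to this pole.

Fix a pole $o$, and consider the inversion
$$\iota(x)=o+4\ell^2\,\frac{x-o}{|x-o|^2}.$$
Every $x\in S$ has $\ell/2\le|x-o|\le2\ell$, so any distinct $x,y\in S$ satisfy
$$\frac{|\iota(x)-\iota(y)|}{|x-y|}=\frac{4\ell^2}{|x-o|\,|y-o|}\in[1,16].$$
Hence $\iota(S)$ is separated, and the edges assigned to $o$ become edges of length at least $R$, with width at most $16r$. If $B$ is the witness of such an edge, then $o\notin B$, so $\iota(B)$ is a ball and is a witness in $\iota(S)$. Moreover, $\iota(B)$ lies within distance $4\ell^2/(2D)=18dD=O(R)$ of $o$.

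The new witnesses therefore have radius $O(R)$, and their centers can be split into $O(1)$ classes of diameter at most $R/4$. Lemma 2.6 applies to each resulting class of edges, and to each of its nonempty subsets. By part (a), a class has $O(\min\{|S|,R^{d-1}\})$ endpoints. By part (b), we can discard these endpoints one at a time, losing $O(r^{d-2})$ edges with each, until no edges remain. Summing over the classes and the poles completes the proof. $\square$

It remains to sum over all scales. For the bound that does not involve $n$, we charge to the volume of empty balls, as in [6].

**Theorem 2.8.** *For every $d\ge3$, any set of $n$ points in $\mathbb R^d$ with spread $\Delta$ has $O(\min\{\Delta^{2d-3},n\Delta^{d-2}\})$ Delaunay edges.*

**Proof.** Scale the set $S$ so that it is separated and has diameter $\Delta$. Let $R$ range over the powers of two in $[1,\Delta]$, and call a Delaunay edge an *$R$-edge* if its length is in $[R,2R)$. For each $R$, partition space into a grid of cubes of side $R$. Call a cube *active* if it contains an endpoint of an $R$-edge, and let $a_R$ be the number of active cubes.

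For an active cube $C$, let $S_C$ be the set of points of $S$ within distance $2R$ of $C$. The $R$-edges with an endpoint in $C$ are Delaunay edges of $S_C$, with width at most $4R$. By Lemma 2.7, their number is
$$O\bigl(\min\{R^{d-2}|S_C|,\;R^{2d-3}\}\bigr).\tag{1}$$
For fixed $R$, each point lies in $O(1)$ sets $S_C$, so there are $O(nR^{d-2})$ $R$-edges. Since $d\ge3$, the sum over $R$ is $O(n\Delta^{d-2})$.

For the other bound, choose in each active cube $C$ an endpoint $q$ of an $R$-edge, and let $c$ be the center of a witness for that edge. Since $|qc|\ge R/2$, there is a point $z$ on the segment $qc$ with $|qz|=R/4$. This point lies in $\operatorname{Vor}(q)$, so its distance from $S$ is exactly $R/4$. Let $b_C$ be the ball of radius $R/16$ centered at $z$.

Every point of $b_C$ is at distance between $3R/16$ and $5R/16$ from $S$, so balls with different values of $R$ are disjoint. For a fixed $R$, each point of space lies in $O(1)$ of the balls, because $b_C$ is within distance $R$ of $C$. All the balls lie in one ball of radius $2\Delta$. Comparing volumes gives $\sum_R a_RR^d=O(\Delta^d)$. By (1), the number of Delaunay edges is at most a constant times
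$$\sum_R a_RR^{2d-3}\le\Delta^{d-3}\sum_R a_RR^d=O(\Delta^{2d-3}).\qquad\square$$

### 2.3 Tight Bounds

**Theorem 2.9.** *There is a constant $C$ such that for $d\in\{3,4\}$, $n>d$, and $\Delta\ge Cn^{1/d}$, the maximum complexity of the Delaunay triangulation of $n$ points in $\mathbb R^d$ with spread at most $\Delta$ is*
$$\Theta(\min\{\Delta^3,\;n\Delta,\;n^2\})\quad\text{if }d=3,$$
$$\Theta(\min\{\Delta^5,\;n\Delta^2,\;n^2\})\quad\text{if }d=4.$$

**Proof.** The lower bounds follow from Theorem 2.3, taking $k$ to be a small constant multiple of $\Delta$, rounded down.

For the upper bounds, join the boundary of the triangulation to one new vertex. The result is a simplicial $d$-sphere with at most $n$ additional edges. Let $f_i$ be its number of $i$-dimensional faces. The Dehn–Sommerville equations [8] give $f_3=f_1-f_0$ when $d=3$, and $f_4=2f_1-6f_0+12$ when $d=4$. In both cases the complexity is $O(f_1)$. Now apply Theorem 2.8 and the trivial bound $f_1=O(n^2)$. $\square$

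Every set of $n$ points in $\mathbb R^d$ has spread $\Omega(n^{1/d})$, so up to a constant factor the theorem covers all possible spreads.

Erickson proposed to approach the three-dimensional bound through a statement about well-separated sets [5, Conjecture 2.10]. That statement is also true.

**Corollary 2.10.** *Let $S\subset\mathbb R^3$ be a separated set contained in two balls of radius $\Delta\ge1$ that are at distance at least $\Delta$ from each other. On average, a point of $S$ has $O(\Delta)$ Delaunay neighbors in the other ball.*

**Proof.** Apply Lemma 2.7 to the edges between the two balls, with $r=2\Delta$ and with $R$ equal to the distance between the balls. The diameter of $S$ is at most $5R$, so there are $O(\Delta|S|)$ such edges. $\square$

## 3 Higher Dimensions

### 3.1 Small Spread Still Helps

Above four dimensions, the number of edges no longer determines the complexity up to a constant factor. Theorem 2.8 still gives a bound that is linear in $n$.

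**Theorem 3.1.** *For every $d\ge3$, the Delaunay triangulation of $n$ points in $\mathbb R^d$ with spread $\Delta$ has complexity $O(n\Delta^{(d-2)(\lceil d/2\rceil-1)})$, which is $O(\Delta^{d^2/2})$.*

**Proof.** Passing to a subset does not increase the spread, and it preserves all Delaunay edges between the remaining points. By Theorem 2.8, every subgraph of the Delaunay graph therefore has a vertex of degree $O(\Delta^{d-2})$. So we can order the points in such a way that each has $O(\Delta^{d-2})$ later neighbors. Charging each simplex to its first vertex, we find $O(n\Delta^{(d-2)(j-1)})$ simplices with $j$ vertices.

The same bound holds for the simplicial $d$-sphere obtained by joining the boundary to a new vertex. The Dehn–Sommerville equations express every face number of this sphere as a fixed affine function of the numbers of faces with at most $\lceil d/2\rceil$ vertices. This gives the first bound. The second follows because $n=O(\Delta^d)$. $\square$

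### 3.2 But Dense Sets Can Be Very Nasty

The quadratic exponent cannot be avoided. Given two more dimensions, we can add an entire grid of new points, each of which extends every exposed set. The construction is similar in spirit to the duals of the deformed products of Amenta and Ziegler [2].

**Lemma 3.2.** *Let $X\subset[0,2]^m$ be a set with heights and with pairwise distances at least $1/(2k)$, and let $M\le k^{m+2}$. There is a set $Z$ of $M$ new points such that $X'=(X\times\{(0,0)\})\cup Z$ lies in $[0,2]^{m+2}$ and has pairwise distances at least $1/(2k)$. For suitable heights on $X'$, the set $\sigma\cup\{z\}$ is exposed for every exposed $\sigma\subseteq X$ and every $z\in Z$.*

**Proof.** Write points of $\mathbb R^{m+2}$ as $(x,u,v)$. By perturbing a grid, choose $M$ points $Z\subset[1,2]^{m+2}$ with pairwise distances at least $1/(2k)$ and with distinct ratios $v/u$. Define the new height $h'$ to be $\varepsilon h(x)$ at each old point $(x,0,0)$, and $v^2/u$ at each point $(x,u,v)\in Z$.

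Let $\sigma$ have a certificate $s$ with leading coefficient $a$, and put $\tilde s(x,u,v)=s(x)+a(u^2+v^2)$. Let $z=(x_0,u_0,v_0)\in Z$, put $\tau=v_0/u_0$, and define
$$F=h'-2\tau v+\tau^2u+\varepsilon\Bigl(\tilde s-\frac{u}{u_0}\,\tilde s(z)\Bigr).$$
Then $F-h'$ is spherical. On the old points $F=\varepsilon(h+s)$, which is zero on $\sigma$ and positive elsewhere. On $Z$ we have
$$F=\frac{(v-\tau u)^2}{u}+\varepsilon\Bigl(\tilde s-\frac{u}{u_0}\,\tilde s(z)\Bigr).$$
This is zero at $z$, and for small $\varepsilon$ it is positive on the rest of $Z$. Finally, $\sigma\cup\{z\}$ is affinely independent, because $\sigma$ lies in the hyperplane $u=0$ and $z$ does not. $\square$

**Theorem 3.3.** *For every $d\ge3$ and every integer $k\ge2$, there is a set of $\Theta(k^d)$ points in $\mathbb R^d$ with spread $O(k)$ whose Delaunay triangulation has complexity $\Omega(k^{\lfloor d^2/4\rfloor+1})$.*

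**Proof.** Let $e(m)=\lfloor(m+1)^2/4\rfloor+1$. Then $e(2)=3$, $e(3)=5$, and $e(m+2)=e(m)+m+2$. For $m\in\{2,3\}$, Lemma 2.2 with $L=k$ and $N=k^{m-1}$ gives a set in $[0,2]^m$ with pairwise distances at least $1/(2k)$ and $\Omega(k^{e(m)})$ exposed subsets. By induction, using Lemma 3.2 with $M=k^{m+2}$, such a set exists for every $m\ge2$. Take $m=d-1$ and apply Lemma 2.1, where $Y$ is a grid of spacing $1/k$ in $[1,2]^d$. $\square$

Since $\lfloor d^2/4\rfloor+1>d$ for all $d\ge4$, the conjectured bound $O(\Delta^d)$ fails in all these dimensions. The same lemmas disprove two other statements from the conclusion of [5].

**Theorem 3.4.** *For every even $d\ge4$ and all large $n$, there is a set of $n$ points in $\mathbb R^d$ with spread $O(\sqrt n)$ whose Delaunay triangulation has complexity $\Omega(n^{d/2})$.*

**Proof.** Let $k=\lfloor\sqrt{n/d}\rfloor$. Apply Lemma 2.2 with $m=3$, $L=1$, and $N=k^2$. Then apply Lemma 3.2 a total of $(d-4)/2$ times, always with $M=k^2$. We obtain at most $n$ points in $\mathbb R^{d-1}$ with $\Omega(k^d)$ exposed subsets. Apply Lemma 2.1, taking the missing points $Y$ from a grid of spacing $1/k$ in $[1,2]^d$. $\square$

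**Theorem 3.5.** *For every $d\ge4$ and every integer $k\ge2$, there is a set in $\mathbb R^d$ with spread $O(k)$ whose Delaunay triangulation has $\Omega(k^{2d-4})$ edges.*

**Proof.** Give the grid $\{1/k,\dots,1\}^{d-3}$ zero heights. Each of its points $p$ is exposed, with certificate $|x-p|^2$. Apply Lemma 3.2 with $M=k^{d-1}$, and then Lemma 2.1. $\square$

Thus Theorem 2.8 is within a factor $O(\Delta)$ of the best possible bound in terms of $\Delta$ in every dimension. The bound of $O(\Delta^{d+1})$ edges, stated without proof in [5], is false for $d\ge6$.

## 4 Conclusions

We have determined, up to constant factors, how the worst-case Delaunay complexity depends on the number of points and the spread in $\mathbb R^3$ and $\mathbb R^4$. We have also shown that three is the last dimension in which density forces linear complexity.

The main remaining problem is the exponent for $d\ge5$. Our lower bound $\Omega(\Delta^{\lfloor d^2/4\rfloor+1})$ is tight for $d=3$ and $d=4$. Is it always tight? Even for edges, a gap remains between $\Omega(\Delta^{2d-4})$ and $O(\Delta^{2d-3})$ when $d\ge5$.

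By Theorem 2.9, quadratic complexity in $\mathbb R^3$ requires spread $\Omega(n)$. Does complexity $\Omega(n^{\lceil d/2\rceil})$ require linear spread in every odd dimension?

Finally, regular triangulations in $\mathbb R^3$ can have complexity $\Omega(n\Delta)$ even for dense sets [6]. Lemma 2.4 holds unchanged for power diagrams, but Lemma 2.6 uses the fact that each point lies in its own cell. Does every regular triangulation in $\mathbb R^3$ have complexity $O(n\Delta)$?

## References

[1] G. Alberti and L. Ambrosio. A geometrical approach to monotone functions in $\mathbb R^n$. *Math. Z.* 230:259–316, 1999.

[2] N. Amenta and G. M. Ziegler. Deformed products and maximal shadows of polytopes. In *Advances in Discrete and Computational Geometry*, Contemp. Math. 223, pages 57–90. AMS, 1999.

[3] M. de Berg, A. F. van der Stappen, J. Vleugels, and M. J. Katz. Realistic input models for geometric algorithms. *Algorithmica* 34:81–97, 2002.

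[4] R. A. Dwyer. Higher-dimensional Voronoi diagrams in linear expected time. *Discrete Comput. Geom.* 6:343–367, 1991.

[5] J. Erickson. Nice point sets can have nasty Delaunay triangulations. *Proc. 17th ACM Sympos. Comput. Geom.*, pages 96–105, 2001. arXiv:cs/0103017.

[6] J. Erickson. Dense point sets have sparse Delaunay triangulations, or "…but not too nasty". *Discrete Comput. Geom.* 33:83–115, 2005. arXiv:cs/0110030.

[7] G. J. Minty. Monotone (nonlinear) operators in Hilbert space. *Duke Math. J.* 29:341–346, 1962.

[8] G. M. Ziegler. *Lectures on Polytopes*. Springer, 1995.
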